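\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Hecke categories and twists of Coxeter systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{ex}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{thm}{Theorem}

\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\cB{\mathcal B}
\def\cD{\mathcal D}
\def\cH{\mathcal H}
\def\bH{\mathbf H}
\def\bt{\mathbf t}
\def\bu{\mathbf u}
\def\HOM{\mathrm{HOM}}
\def\gdim{\mathrm{gdim}\,}
\def\Tw{\mathrm{Tw}}

\begin{document}

\begin{abstract}
We determine when two Coxeter systems have monoidally equivalent homotopy categories of Soergel bimodules. Every diagram twist induces such an equivalence, and every equivalence preserves the Coxeter group, its reflections and its angles. Together with Fioravanti's proof of the twist conjecture, this solves the isomorphism problem for Hecke categories of reflection faithful representations in characteristic zero.
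\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Coxeter system $(W,S)$ and a reflection faithful representation $V$ give rise to the monoidal category $\cB$ of Soergel bimodules, whose split Grothendieck ring is the Hecke algebra~\cite{So2}. The bounded homotopy category $\cH=K^b(\cB)$ contains Rouquier's categorification of the braid group~\cite{Ro}. We call $\cH$ the Hecke category, and we ask when two Hecke categories are equivalent.

For the groups themselves this is the isomorphism problem for Coxeter groups, surveyed in~\cite{Mu}. Brady, McCammond, M\"uhlherr and Neumann~\cite{BMMN} found an operation, called a twist, which can change a Coxeter matrix without changing the Coxeter group or the Artin group. M\"uhlherr conjectured that two Coxeter generating sets with the same reflections and the same angles differ by twists and a conjugation. Caprace and Przytycki~\cite{CP} proved this for twist-rigid systems, and Fioravanti~\cite{Fi} recently proved it in general.

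We know of no previous treatment of the categorical problem. The closest result is due to Tao and Travkin~\cite{TT}, who express the $D$-module Hecke category as a monoidal colimit of Hecke categories of finite type. Their theorem suggests that a Hecke category can be cut along a parabolic subgroup and glued back differently. We do not use it, since twisting does not preserve the class of Kac--Moody realizations.

Section~\ref{sechecke} reviews Soergel bimodules and Rouquier complexes. In Section~\ref{sectwists} we recall twists and study Rouquier complexes in an amalgamated product. Section~\ref{secequiv} contains the first main result.

\begin{thm}
If $S'$ is a twist of $S$, then there is a graded monoidal triangulated equivalence $\cH(W,S',V)\cong\cH(W,S,V)$.
\end{thm}

The equivalence fixes some of the generating bimodules and conjugates the others by the Rouquier complex of a half twist. The main point is that products of the resulting complexes have no morphisms of nonzero cohomological degree between them.

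In Section~\ref{secconverse} we recover the group, the reflections and the angles from the Hecke category. This leads to the classification.

\begin{thm}
The categories $\cH(W',S',V')$ and $\cH(W,S,V)$ are equivalent if and only if some semilinear isomorphism $V'\to V$ carries $W'$ to $W$ and carries $S'$ to a generating set twist equivalent to $S$.
\end{thm}

The preprint~\cite{Fi} is used exactly once, to pass from equality of angles to twist equivalence.

In Section~\ref{secgeneric} we remove the dependence on $V$. Treating the entries of the Cartan matrix as variables gives categories $\cB_M$ and $\cH_M$ which depend only on a Coxeter matrix $M$.

\begin{thm}
The categories $\cH_M$ and $\cH_{M'}$ are equivalent if and only if $M$ and $M'$ are twist equivalent. The additive categories $\cB_M$ and $\cB_{M'}$ are equivalent only if $M$ and $M'$ are isomorphic.
\end{thm}

So the Hecke category does not determine the Coxeter system, already in rank four. We also obtain derived equivalences between the categories $\mathcal O$ of non-isomorphic Coxeter systems, and a monoidal autoequivalence of a Hecke category no positive power of which is inner.

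\section{Hecke categories}
\label{sechecke}

\subsection{Conventions}
All Coxeter systems have finite rank. See~\cite{Da} for standard facts about them. A \emph{realization} is a triple $(W,S,V)$, where $V$ is a finite-dimensional reflection faithful representation over a field $\Bbbk$ of characteristic zero. This means that $W\subset GL(V)$, and that the elements of $W$ whose fixed space is a hyperplane are exactly the conjugates of elements of $S$.

Let $R=\Bbbk[V]$, with $V^*$ in degree two. The shift $\langle 1\rangle$ raises degrees by one and acts on Grothendieck groups as $v$. Tensor products over $R$ are written by juxtaposition. For bounded complexes $X,Y$ of graded $R$-bimodules, $\HOM^i(X,Y)$ is the graded space of homotopy classes of maps $X\to Y[i]$ of all internal degrees.

The Hecke algebra $\bH(S)=\bH(W,S)$ has a standard basis $h_x$, $x\in W$, over $\Z[v^{\pm1}]$. For $s\in S$ put $b_s=h_s+v$. Then
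\begin{equation}
\label{heckemult}
h_xb_s=\begin{cases} h_{xs}+vh_x & \text{if } xs>x,\\ h_{xs}+v^{-1}h_x & \text{if } xs<x.\end{cases}
\end{equation}
The standard trace is given by $\tau(h_x)=\delta_{x,e}$.

\subsection{Soergel bimodules}
For a reflection $t$ put $B_t=R\otimes_{R^t}R\langle -1\rangle$. Tensoring with $B_t$ is self-adjoint, and $B_tB_t\cong B_t\langle1\rangle\oplus B_t\langle-1\rangle$. Products of the $B_s$ with $s\in S$ are called Bott--Samelson bimodules. Their closure under shifts, sums and summands is $\cB(W,S,V)$, and $\cH(W,S,V)$ is its bounded homotopy category. We write $\cB(S)$ and $\cH(S)$ when $W$ and $V$ are clear.

We need the following results of Soergel~\cite{So2}.
\begin{enumerate}
\item There is a ring isomorphism from the split Grothendieck ring of $\cB(S)$, and hence from $K_0(\cH(S))$, to $\bH(S)$, with $[B_s]=b_s$. The class of an object of $\cB(S)$ has coefficients in $\Z_{\geq0}[v^{\pm1}]$ in the standard basis.
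\item Graded morphism spaces in $\cB(S)$ are free right $R$-modules.
\item Up to shift the indecomposable objects are indexed by $W$. The Bott--Samelson bimodule of a reduced word for $x$ is the sum of the indecomposable indexed by $x$ and of shifts of those indexed by elements $y<x$.
\end{enumerate}
By the last fact and induction on length, shifts of Bott--Samelson bimodules generate $\cH(S)$ as a triangulated category, without taking summands.

An \emph{equivalence} of Hecke categories is a graded monoidal triangulated equivalence. Graded means that it is a monoidal functor on morphisms of all internal degrees, and that it preserves these degrees. It then commutes with $\langle1\rangle$ on objects. We do not assume that the ground fields agree. Equivalences of the categories $\cB$ are graded, monoidal and additive.

\subsection{Rouquier complexes}
For $s\in S$ there are mutually inverse complexes
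\begin{equation*}
F_s=\bigl(R\langle1\rangle\to B_s\bigr),\qquad F_s^{-1}=\bigl(B_s\to R\langle-1\rangle\bigr),
\end{equation*}
with $B_s$ in cohomological degree zero. They lie in distinguished triangles
\begin{equation}
\label{basictriangles}
R\langle1\rangle\to B_s\to F_s,\qquad F_s^{-1}\to B_s\to R\langle-1\rangle.
\end{equation}
The $F_s$ satisfy the braid relations up to isomorphism~\cite{Ro}. Let $F_x$ be their product along a reduced word for $x$.

\begin{remark}
Our $F_s$ is the inverse of the complex denoted $F_s$ in~\cite{LW}.
\end{remark}

The next result is a case of Rouquier's formula, proved by Libedinsky and Williamson for any reflection faithful representation.

\begin{theorem}
\cite[Theorem 1.1]{LW}
\label{LW}
If $x\neq e$, then $\HOM^i(R,F_x)=0$ for all $i$.
\end{theorem}

Since $[F_x]=h_x$, it follows that for every $X\in\cH(S)$
\begin{equation}
\label{euler}
\sum_i(-1)^i\,\gdim\HOM^i(R,X)=\tau([X])\cdot\gdim R.
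\end{equation}

For $U\subset W$ let $\cH_U$ be the smallest strictly full triangulated subcategory containing all $F_x\langle j\rangle$ with $x\in U$.

\begin{lemma}
\label{stable}
Let $s\in S$. If $Us=U$, then $\cH_U$ is stable under right multiplication by $F_s^{\pm1}$. If $sU=U$, then it is stable under left multiplication by $F_s^{\pm1}$.
\end{lemma}

\begin{proof}
Multiplying~\eqref{basictriangles} by $F_x$ gives triangles
\begin{equation}
\label{triangles}
\begin{aligned}
&F_x\langle1\rangle\to F_xB_s\to F_{xs} &&\text{if } xs>x,\\
&F_{xs}\to F_xB_s\to F_x\langle-1\rangle &&\text{if } xs<x.
\end{aligned}
\end{equation}
So $\cH_U$ is stable under right multiplication by $B_s$, and therefore by $F_s^{\pm1}$. The other side is the same.
\end{proof}

\subsection{Localization}
\label{secloc}
Let $R_x$ be the left module $R$ with right action $m\cdot f=x(f)m$. The cohomology of $F_s^{\pm1}$ is $R_s\langle\mp1\rangle$, in degree zero.

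Let $Q$ be the fraction field of $R$, and put $X_Q=X\otimes_RQ$. The $(R,Q)$-bimodules $Q_x=(R_x)_Q$ are simple and pairwise non-isomorphic. Since $(B_s)_Q\cong Q_e\oplus Q_s$, the localization of any Soergel bimodule is a direct sum of the $Q_x$. Homomorphisms of finitely generated $R\otimes R$-modules commute with localization, and complexes of semisimple modules split. Hence for $X,Y\in\cH(S)$
\begin{equation}
\label{localhom}
\HOM^0(X,Y)\otimes_RQ\cong\bigoplus_i\mathrm{Hom}\bigl(H^i(X)_Q,H^i(Y)_Q\bigr).
\end{equation}

Define a ring homomorphism $\rho\colon K_0(\cH(S))\to\Z[W]$ by
\begin{equation*}
\rho(X)=\sum_{i,x}(-1)^i\,[H^i(X_Q):Q_x]\,x.
\end{equation*}
It sends $B_s$ to $1+s$, so it is the specialization of $\bH(S)$ at $v=1$.

\section{Twists}
\label{sectwists}

\subsection{Definitions}
\label{sectwistdef}
Let $J\subset S$ generate a finite subgroup $W_J$, with longest element $w$. Let $J^\perp$ be the set of elements of $S\setminus J$ which commute with all of $J$, and put $K=J\cup J^\perp$. Then $wKw=K$. Suppose that
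\begin{equation*}
S=I_1\sqcup K\sqcup I_2,\qquad m_{st}=\infty\ \text{ for all } s\in I_1,\ t\in I_2.
\end{equation*}
The associated \emph{elementary twist} of $S$ is
\begin{equation*}
S'=I_1\sqcup K\sqcup wI_2w.
\end{equation*}
It is a Coxeter generating set of $W$~\cite[Theorem 4.5]{BMMN}. It has the same reflections as $S$, so $(W,S',V)$ is again a realization.

Two Coxeter generating sets are \emph{twist equivalent} if they are related by a sequence of elementary twists and conjugations. We use the same term for their Coxeter matrices. Two Coxeter generating sets are \emph{angle-compatible} if they have the same reflections, and every pair in one which generates a finite subgroup is conjugate to a pair in the other. This relation is symmetric~\cite{CP}.

\begin{theorem}
\cite{Fi}
\label{twistthm}
Angle-compatible Coxeter generating sets are twist equivalent.
\end{theorem}

\subsection{Alternating products}
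Fix an elementary twist. Let $W_i$ be generated by $I_i\cup K$, and put $U_i=W_i\setminus W_K$. Then $W=W_1*_{W_K}W_2$. The subgroups $W_1$, $W_2$ and $W_K$ are standard parabolic subgroups for both $S$ and $S'$.

A sequence $(i_1,\ldots,i_n)$ in $\{1,2\}$ is \emph{alternating} if $n\geq1$ and consecutive entries differ. By the normal form theorem for amalgams~\cite[I.1]{Se}, the sets $U_{i_1}\cdots U_{i_n}$, for alternating sequences, are pairwise disjoint and do not meet $W_K$.

Take a reduced word, in $S$ or in $S'$, for an element outside $W_K$. It can be cut into consecutive blocks which lie alternately in $W_1$ and $W_2$, and each of which contains a letter outside $K$. Each block is reduced, so it represents an element of $U_1$ or $U_2$. We call this a \emph{block decomposition}.

\begin{prop}
\label{alternating}
Let $(i_1,\ldots,i_n)$ be alternating and let $X_j\in\cH_{U_{i_j}}\subset\cH(S)$. Then $X_1\cdots X_n\in\cH_{U_{i_1}\cdots U_{i_n}}$. In particular $\HOM^*(R,X_1\cdots X_n)=0$.
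\end{prop}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. Put $U=U_{i_1}\cdots U_{i_{n-1}}$ and $i=i_n$. It is enough to show that $F_xF_y\in\cH_{UU_i}$ for $x\in U$ and $y\in U_i$.

Write $x=x'z$, where $z\in W_K$ and $x'$ has minimal length in $xW_K$. Then $x'\in U$ and $F_x\cong F_{x'}F_z$. No reduced word for $x'$ ends in a letter of $K$. If one ended in a letter of $I_i$, its block decomposition would place $x'$ in an alternating product ending in $U_i$. This is impossible since $i_{n-1}\neq i$. Thus $x'$ has minimal length in $x'W_i$, and $F_{x'}F_u\cong F_{x'u}$ for all $u\in W_i$.

Lemma~\ref{stable} gives $F_zF_y\in\cH_{U_i}$. Therefore $F_xF_y\in\cH_{x'U_i}\subset\cH_{UU_i}$. The last statement follows from Theorem~\ref{LW}.
\end{proof}

\section{The equivalence attached to a twist}
\label{secequiv}

\subsection{The complexes $C_t$ and $G_x$}
We keep the elementary twist fixed. For $t\in S'$ define objects of $\cH(S)$ by
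\begin{equation*}
(C_t,G_t)=\begin{cases}
(B_t,\ F_t) & \text{if } t\in I_1\cup K,\\
(F_wB_{wtw}F_w^{-1},\ F_wF_{wtw}F_w^{-1}) & \text{if } t\in wI_2w.
\end{cases}
\end{equation*}
The $G_t$ lift the isomorphism of Artin groups from~\cite{BMMN}.

\begin{lemma}
\label{orthogonal}
The $G_t$ satisfy the braid relations of $(W,S')$ up to isomorphism. Let $G_x$ be their product along an $S'$-reduced word for $x$. Then $\HOM^*(R,G_x)=0$ for $x\neq e$.
\end{lemma}

\begin{proof}
We first check that $G_t\cong F_wF_{wtw}F_w^{-1}$ holds for $t\in K$ as well. This is clear for $t\in J^\perp$. For $t\in J$, lengths add in both factorizations $w=t\cdot tw=tw\cdot wtw$, so
\begin{equation*}
F_tF_w\cong F_tF_{tw}F_{wtw}\cong F_wF_{wtw}.
\end{equation*}
Thus the braid relations hold within $I_1\cup K$ and within $K\cup wI_2w$. There are no others, because elements of $U_1U_2$ have infinite order.

For $x\in W_1$ we have $G_x\cong F_x$, and for $x\in W_2$ we have $G_x\cong F_wF_{wxw}F_w^{-1}$. Since $w\in W_K$, Lemma~\ref{stable} shows that $G_x\in\cH_{U_i}$ whenever $x\in U_i$. If $x\notin W_K$, a block decomposition now expresses $G_x$ as a product to which Proposition~\ref{alternating} applies. If $x\in W_K$, we use Theorem~\ref{LW}.
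\end{proof}

\subsection{Morphisms}
For a word $\bt=(t_1,\ldots,t_n)$ in $S'$ put
\begin{equation*}
C_\bt=C_{t_1}\cdots C_{t_n}\in\cH(S),\qquad B_\bt=B_{t_1}\cdots B_{t_n}\in\cB(S'),
\end{equation*}
and let $b_\bt\in\bH(S')$ be the class of $B_\bt$. Write $\bar\bt$ for the reversed word.

\begin{prop}
\label{tilting}
Let $\bu$ and $\bt$ be words in $S'$. Then $\HOM^i(C_\bu,C_\bt)=0$ for $i\neq0$. Both $\HOM^0(C_\bu,C_\bt)$ and $\HOM^0(B_\bu,B_\bt)$ are free right $R$-modules of graded rank $\tau(b_{\bar\bu}b_\bt)$.
\end{prop}

\begin{proof}
Each pair $(C_t,G_t)$ is conjugate to a pair $(B_s,F_s)$ by an invertible object. Therefore left multiplication by $C_t$ is self-adjoint, compatibly with the right $R$-action. So $\HOM^i(C_\bu,C_\bt)\cong\HOM^i(R,C_{\bar\bu}C_\bt)$, and we may assume that $\bu$ is empty.

For the same reason, \eqref{basictriangles} holds for $(C_t,G_t)$. Multiplying by $G_x$ gives triangles
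\begin{equation*}
\begin{aligned}
&G_x\langle1\rangle\to G_xC_t\to G_{xt} &&\text{if } xt>x,\\
&G_{xt}\to G_xC_t\to G_x\langle-1\rangle &&\text{if } xt<x,
\end{aligned}
\end{equation*}
where the order is now that of $(W,S')$. By induction on the length of $\bt$, the object $C_\bt$ is an iterated extension of objects $G_x\langle j\rangle$, with no cohomological shifts. Comparison with~\eqref{heckemult} shows that the number of copies of $G_x\langle j\rangle$ is the coefficient of $v^jh_x$ in $b_\bt$.

By Lemma~\ref{orthogonal}, $\HOM^*(R,G_x\langle j\rangle)$ is zero for $x\neq e$. For $x=e$ it is $R\langle j\rangle$, in cohomological degree zero. All the long exact sequences therefore reduce to short exact sequences of free modules in degree zero. This proves the statements about $C_\bt$. The same argument in $\cH(S')$, with~\eqref{triangles} and Theorem~\ref{LW}, proves the statement about $B_\bt$, which is also Soergel's Hom formula.
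\end{proof}

The complexes $B_s$ and $F_s^{\pm1}$ have terms and cohomology which are free as right $R$-modules, so they split as complexes of right modules. Also $R_wB_sR_w\cong B_{wsw}$. By the K\"unneth formula, $C_\bt$ has cohomology only in degree zero, and
\begin{equation*}
H^0(C_\bt)\cong H^0(C_{t_1})\cdots H^0(C_{t_n})\cong B_\bt.
\end{equation*}
Fix isomorphisms $H^0(C_t)\cong B_t$. The K\"unneth maps then make $H^0$ a monoidal functor on the objects $C_\bt$.

\begin{prop}
\label{fullyfaithful}
The map $H^0\colon\HOM^0(C_\bu,C_\bt)\to\HOM^0(B_\bu,B_\bt)$ is an isomorphism.
\end{prop}

\begin{proof}
By~\eqref{localhom}, an element of the kernel is torsion for the right $R$-action. The source is free, so the map is injective. It preserves degrees, and by Proposition~\ref{tilting} both sides have the same finite dimension in each degree.
\end{proof}

\subsection{The functor $\Phi$}
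We now apply the usual argument for tilting complexes~\cite{Ri,Ke}, keeping track of tensor products.

\begin{theorem}
\label{twistequiv}
There is an equivalence $\Phi\colon\cH(S')\to\cH(S)$, linear for both actions of $R$, such that $\Phi(B_t)\cong C_t$ and $\Phi(F_t)\cong G_t$ for all $t\in S'$.
\end{theorem}

\begin{proof}
Let $\cD$ be the dg category whose objects are the pairs $(\bt,j)$, and whose morphism complexes are the full Hom complexes between the $C_\bt\langle j\rangle$, with their internal grading. It is monoidal under tensor product. Let $\cD_{\leq0}$ be the subcategory consisting of the morphisms of negative cohomological degree and the closed morphisms of cohomological degree zero. It is closed under composition and tensor product. By Proposition~\ref{tilting}, the monoidal dg functors
\begin{equation*}
H^0(\cD)\longleftarrow\cD_{\leq0}\longrightarrow\cD
\end{equation*}
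are quasi-equivalences.

Let $\Tw$ denote the passage to finite one-sided twisted complexes~\cite{BK}, with differentials of internal degree zero. It preserves quasi-equivalences. Tensor products and monoidal dg functors extend to twisted complexes in the usual way. We obtain a graded monoidal triangulated equivalence
\begin{equation*}
H^0\bigl(\Tw\,H^0(\cD)\bigr)\cong H^0(\Tw\,\cD).
\end{equation*}
By Proposition~\ref{fullyfaithful}, the left side is the homotopy category of bounded complexes of sums of the $B_\bt\langle j\rangle$. Since these bimodules generate $\cH(S')$, the left side is equivalent to $\cH(S')$. Taking total complexes gives a fully faithful monoidal triangulated functor from the right side to $\cH(S)$. Let $\Phi$ be the composite. All of these functors respect both actions of $R$.

The essential image of $\Phi$ is closed under cones, shifts and tensor products. It contains $R$ and the $B_s$ for $s\in I_1\cup K$, and hence $F_w^{\pm1}$. It then contains $B_s\cong F_w^{-1}C_{wsw}F_w$ for $s\in I_2$. So it contains all Bott--Samelson bimodules, and $\Phi$ is an equivalence.

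Finally, the space of degree zero maps $R\langle1\rangle\to C_t$ is one-dimensional. Both $\Phi(F_t)$ and $G_t$ are cones of nonzero elements of it.
\end{proof}

Let $\overline\cB(S)$ be the category obtained from $\cB(S)$ by applying $-\otimes_R\Bbbk$ to the graded morphism spaces. For a Weyl group, this is the category of graded projective modules in the principal block of category $\mathcal O$~\cite{So1}. In general we regard $K^b(\overline\cB(S))$ as the perfect derived category of the graded category $\mathcal O$ of the realization.

\begin{corollary}
\label{categoryO}
There is a graded triangulated equivalence $K^b(\overline\cB(S'))\cong K^b(\overline\cB(S))$.
\end{corollary}

\begin{proof}
The morphism complexes of $\cD$ are bounded complexes of free right $R$-modules with free cohomology, so they split. Hence those of $\cD\otimes_R\Bbbk$ have cohomology only in degree zero, where it equals $\HOM^0(B_\bu,B_\bt)\otimes_R\Bbbk$ up to shift. The $C_\bt\langle j\rangle$ generate $\cH(S)$, so their images generate $K^b(\overline\cB(S))$. Now repeat the proof above without the tensor products.
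\end{proof}

\section{Recovering the Coxeter system}
\label{secconverse}

\subsection{The group}
Let $\Phi\colon\cH(W',S',V')\to\cH(W,S,V)$ be any equivalence. On endomorphisms of the unit objects it gives an isomorphism of graded rings $R'\to R$. Its components in degrees zero and two identify the ground fields and identify $V'$ with $V$. We make these identifications, so that $W$ and $W'$ are subgroups of $GL(V)$. The two actions of $R$ on morphisms are given by tensoring with endomorphisms of the unit. Therefore $\Phi$ is linear for both.

\begin{prop}
\label{samegroup}
We have $W'=W$, and $S'$ has the same reflections as $S$. The isomorphism $\varphi\colon\bH(S')\to\bH(S)$ induced by $\Phi$ preserves the standard traces and specializes at $v=1$ to the identity of $\Z[W]$.
\end{prop}

\begin{proof}
Let $t\in S'$, and put $Y=\Phi(F_t)$ and $Z=\Phi(B_t)$. Since $F_t$ is invertible, each of its endomorphisms is left multiplication by an element of $R$. Looking at $H^0(F_t)$, we see that right multiplication by $f$ is homotopic to left multiplication by $t(f)$. The same is then true on $Y$. Hence $Q_x$ can occur in $H^*(Y_Q)$ only if $x=t$ in $GL(V)$.

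The triangle $R\langle1\rangle\to Z\to Y$ gives $\rho(Z)=1+nt$ for an integer $n$, which is zero if $t\notin W$. From $ZZ\cong Z\langle1\rangle\oplus Z\langle-1\rangle$ we get $(1+nt)^2=2(1+nt)$. So $n=\pm1$ and $t\in W$. The same isomorphism shows that the nonzero Laurent polynomial $p=\sum_iz^i\dim_QH^i(Z_Q)$ satisfies $p^2=2p$. Thus $p=2$, the cohomology of $Z_Q$ lies in degree zero, and $n=1$.

We have shown that $W'\subset W$, and by symmetry $W'=W$. For either generating set, the reflections are the elements whose fixed space is a hyperplane. The equalities $\rho(\Phi(B_t))=1+t$ show that $\varphi$ specializes to the identity. It preserves traces by~\eqref{euler}.
\end{proof}

For comparison we record that the additive category remembers $S$ itself. This is presumably known to experts.

\begin{corollary}
\label{additive}
If $\Phi$ comes from an equivalence $\cB(S')\to\cB(S)$, then $S'=S$.
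\end{corollary}

\begin{proof}
Let $t\in S'$, and let $\ell$ be its $S$-length, which is odd. The element $c=[\Phi(B_t)]$ has non-negative coefficients and specializes to $1+t$, so $c=v^i+v^jh_t$ for some $i,j$. Since $c^2=(v+v^{-1})c$, a one-dimensional character of $\bH(S)$ sends $c$ to $0$ or to $v+v^{-1}$. The character $h_s\mapsto-v$ gives $i=j+\ell$. The character $h_s\mapsto v^{-1}$ then gives $v^{j+\ell}+v^{j-\ell}=v+v^{-1}$, so $\ell=1$. Thus $S'\subset S$, and equality follows by symmetry.
\end{proof}

\subsection{The angles}
In this subsection $S$ and $S'$ are Coxeter generating sets of $W$ with the same reflections. The following lemma is standard.

\begin{lemma}
\label{ranktwo}
If distinct elements $s',t'\in S'$ generate a finite group $D$, then $D$ is conjugate to $W_{\{s,t\}}$ for some $s,t\in S$.
\end{lemma}

\begin{proof}
In a finite Coxeter group, two distinct reflections lie in the pointwise stabilizer of the intersection of their hyperplanes. This is a parabolic subgroup of rank two, and no such subgroup properly contains another. So the parabolic subgroups of rank two are exactly the maximal subgroups among those generated by two distinct reflections.

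Every finite subgroup of a Coxeter group lies in a finite parabolic subgroup. Choose finite subgroups $D\subset P\subset P'$, with $P$ parabolic for $S$ and $P'$ parabolic for $S'$. Their reflections are the reflections of $W$ which they contain. The $S'$-parabolic subgroup $D$ is parabolic in $P'$. So it is maximal in the above sense in $P'$, and therefore also in $P$.
\end{proof}

\begin{prop}
\label{angles}
Suppose that an isomorphism of $\Z[v^{\pm1}]$-algebras $\varphi\colon\bH(S')\to\bH(S)$ preserves the standard traces and specializes to the identity at $v=1$. Then $S'$ and $S$ are angle-compatible.
\end{prop}

\begin{proof}
Let distinct $s',t'\in S'$ generate a group $D$ of order $2m$. By Lemma~\ref{ranktwo}, $D=gW_{\{s,t\}}g^{-1}$ for some $g\in W$ and $s,t\in S$. Replace $S'$ by $g^{-1}S'g$, whose Hecke algebra is identified with $\bH(S')$ by conjugation, and replace $\varphi$ by $h_g^{-1}\varphi(\,\cdot\,)h_g$. The hypotheses are preserved, and now $D=W_{\{s,t\}}$. If $m=2$, then $D$ contains only two reflections, and $\{s',t'\}=\{s,t\}$. So assume $m\geq3$.

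Let $\chi$ be the character of the geometric representation of $(D,\{s,t\})$, so that $\chi(st)=2\cos(2\pi/m)$. The central idempotent of $\C[D]$ attached to $\chi$ lifts to a central idempotent $E$ of $\bH(D,\{s,t\})\otimes\C[[v-1]]$. It also lifts to a central idempotent $E'$ of $\bH(D,\{s',t'\})\otimes\C[[v-1]]$. The trace of such an idempotent is $\chi(1)$ divided by the Schur element. The dihedral Schur elements~\cite[Theorem 8.3.4]{GP} give
\begin{equation}
\label{schur}
\frac{2}{\tau(E)}=m\left(1+\frac{(v-v^{-1})^2}{2-\chi(st)}\right),\qquad
\frac{2}{\tau(E')}=m\left(1+\frac{(v-v^{-1})^2}{2-\chi(s't')}\right).
\end{equation}

The map $\varphi$ and the traces extend to the $(v-1)$-adic completions of the complexified Hecke algebras. The idempotents $E$ and $E''=\varphi(E')$ are congruent modulo $v-1$. Hence
\begin{equation*}
u=EE''+(1-E)(1-E'')
\end{equation*}
is congruent to $1$ and is invertible. It satisfies $Eu=uE''$, so $\tau(E)=\tau(E'')=\tau(E')$.

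Now~\eqref{schur} gives $\chi(s't')=2\cos(2\pi/m)$. In the geometric representation of $(D,\{s,t\})$, the mirrors of $s'$ and $t'$ therefore meet at the angle $\pi/m$. They are the walls of a chamber, so $\{s',t'\}$ is conjugate to $\{s,t\}$.
\end{proof}

\subsection{Main results}

\begin{theorem}
\label{main}
For realizations $(W,S,V)$ and $(W',S',V')$, the following are equivalent.
\begin{enumerate}
\item The Hecke categories $\cH(W',S',V')$ and $\cH(W,S,V)$ are equivalent.
\item Some semilinear isomorphism $V'\to V$ carries $W'$ to $W$, and carries $S'$ to a set angle-compatible with $S$.
\item Some semilinear isomorphism $V'\to V$ carries $W'$ to $W$, and carries $S'$ to a set twist equivalent to $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{samegroup} and~\ref{angles} show that (1) implies (2). Theorem~\ref{twistthm} shows that (2) implies (3). A semilinear isomorphism of realizations induces an equivalence by transport of structure. This includes conjugation of $S$ by an element of $W$. Together with Theorem~\ref{twistequiv}, this shows that (3) implies (1).
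\end{proof}

\begin{remark}
If all $m_{st}$ are finite, then $I_1$ or $I_2$ is empty in any twist, and the twist is a conjugation. In this case the Hecke category determines the realization.
\end{remark}

\section{Generic Hecke categories}
\label{secgeneric}

\subsection{General case}
Let $M=(m_{st})$ be a Coxeter matrix of rank $n$. Let $X_M$ be the real algebraic variety of matrices $(a_{st})$ such that
\begin{equation*}
a_{ss}=2,\qquad a_{st}=0\ \text{ if } m_{st}=2,\qquad a_{st}a_{ts}=4\cos^2\frac{\pi}{m_{st}}\ \text{ if } 3\leq m_{st}<\infty.
\end{equation*}
It is a product of copies of $\mathbb G_m$ and $\mathbb A^2$. Let $\Bbbk_M$ be its function field.

Let $V_M$ be a $2n$-dimensional space over $\Bbbk_M$, with linearly independent coroots $\alpha_s^\vee\in V_M$ and linearly independent roots $\alpha_s\in V_M^*$ such that $\alpha_t(\alpha_s^\vee)=a_{st}$. These data are unique up to isomorphism. Indeed, choose a common complement to the span of the coroots and to the common kernel of the roots, and give it the basis dual to the roots. Together with the coroots this is a basis of $V_M$, in which all the data are prescribed.

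Let $s$ act by $\lambda\mapsto\lambda-\alpha_s(\lambda)\alpha_s^\vee$. If $s\neq t$ and $m_{st}$ is finite, then $V_M$ is the direct sum of $\ker\alpha_s\cap\ker\alpha_t$ and the plane spanned by $\alpha_s^\vee,\alpha_t^\vee$. On this plane $st$ has order $m_{st}$. So we get a representation of $W$.

\begin{lemma}
The representation $V_M$ is reflection faithful.
\end{lemma}

\begin{proof}
In the basis above, the matrix entries of any $x\in W$ are regular functions on $X_M$. At the point $a_{st}=-2\cos(\pi/m_{st})$ we get the sum of a trivial representation and Soergel's reflection faithful representation~\cite[Proposition 2.1]{So2}. The rank of $x-1$ cannot increase under specialization. So on $V_M$ it is at least two, unless $x$ is the identity or a reflection.
\end{proof}

Put $\cB_M=\cB(W,S,V_M)$ and $\cH_M=\cH(W,S,V_M)$.

\begin{lemma}
\label{generictwist}
Let $S'$ be an elementary twist of $S$, with Coxeter matrix $M'$. Then $(W,S',V_M)$ is semilinearly isomorphic to $(W,S',V_{M'})$.
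\end{lemma}

\begin{proof}
Keep the roots and coroots for $I_1\cup K$. For $s\in I_2$, assign $w\alpha_s$ and $w\alpha_s^\vee$ to $wsw$. These differ from $\alpha_s$ and $\alpha_s^\vee$ by combinations of the roots and coroots for $J$, so linear independence is preserved. Let $a'$ be the new matrix of pairings.

On $I_1\cup K$ the matrix $a'$ agrees with $a$. For $s\in K$, the pair $(w\alpha_s,w\alpha_s^\vee)$ equals $(c\,\alpha_{wsw},c^{-1}\alpha_{wsw}^\vee)$ for a scalar $c$. So the restriction of $a'$ to $K\cup wI_2w$ is a diagonal conjugate of the restriction of $a$ to $K\cup I_2$, relabelled by $w$. Thus $a'$ is a $\Bbbk_M$-point of $X_{M'}$.

Applying $w$ once more recovers the old roots and coroots. Hence the entries of $a$ are polynomials in those of $a'$, and the latter generate $\Bbbk_M$ over $\mathbb R$. A twist preserves the number of pairs of generators with each label, so $\dim X_{M'}=\dim X_M$. Therefore $a'$ is a generic point of $X_{M'}$, and it defines an isomorphism $\Bbbk_{M'}\cong\Bbbk_M$. The lemma follows from the uniqueness of $V_{M'}$.
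\end{proof}

\begin{theorem}
\label{generic}
The categories $\cH_M$ and $\cH_{M'}$ are equivalent if and only if $M$ and $M'$ are twist equivalent. The categories $\cB_M$ and $\cB_{M'}$ are equivalent if and only if $M$ and $M'$ are isomorphic.
\end{theorem}

\begin{proof}
The first statement follows from Theorem~\ref{main} and Lemma~\ref{generictwist}. The second follows from Corollary~\ref{additive}.
\end{proof}

Twists preserve the rank and the set of labels. So each twist equivalence class of matrices is finite and can be listed, and Theorem~\ref{generic} gives an algorithm which decides whether $\cH_M$ and $\cH_{M'}$ are equivalent.

\subsection{Special cases}

\begin{ex}
Let $S=\{s_1,s_2,s_3,s_4\}$, with $m_{12}=m_{23}=m_{34}=3$ and all other labels infinite. Take $J=\{s_2,s_3\}$, $I_1=\{s_1\}$ and $I_2=\{s_4\}$. Since $ws_3w=s_2$, the edges labelled $3$ form a path for $S$ and a star with center $s_2$ for $S'$. The two generic Hecke categories are equivalent, by a functor which fixes $B_{s_1},B_{s_2},B_{s_3}$ and sends
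\begin{equation*}
B_{ws_4w}\mapsto F_{s_2}F_{s_3}F_{s_2}\,B_{s_4}\,F_{s_2}^{-1}F_{s_3}^{-1}F_{s_2}^{-1}.
\end{equation*}
By Corollary~\ref{categoryO} the two categories $\mathcal O$ are derived equivalent. The two additive categories of Soergel bimodules are not equivalent.
\end{ex}

\begin{ex}
Let $S=\{r,s,t\}$, with all labels infinite, and let $V$ be any reflection faithful representation. Twisting along $J=\{s\}$ gives $\{r,s,sts\}$, and twisting again gives back $S$. The composite $\Psi$ of the two equivalences is an autoequivalence of $\cH(S)$, linear for both actions of $R$. It fixes $B_r$ and $B_s$, and sends $B_t$ to $F_s^2B_tF_s^{-2}$.

No power $\Psi^n$ with $n>0$ is conjugation by an invertible object. Otherwise $b_rb_t$ and $b_rh_s^{2n}b_th_s^{-2n}$ would have the same trace in every finite-dimensional representation of $\bH(S)$ over $\mathbb Q(v)$. But in the representation
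\begin{equation*}
h_s\mapsto\begin{pmatrix}v^{-1}&0\\0&-v\end{pmatrix},\qquad
b_r,\,b_t\mapsto\frac{v+v^{-1}}{2}\begin{pmatrix}1&1\\1&1\end{pmatrix},
\end{equation*}
the ratio of the second trace to the first is $(v^{2n}+v^{-2n})^2/4$.
\end{ex}

\end{document}
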